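\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{prob}[theorem]{Problem}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf\Large Eigenvalues, odd cycles and paths in graphs and their complements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{140mm}
\small\noindent{\bf Abstract:}
Im, Kim and Yang [arXiv:2610.18277] proved the following strengthening of the
commonality of odd cycles. If $W$ is a graphon of edge density $p\ge 2/3$, $q=1-p$,
and $m\ge3$ is odd, then
$t(C_m,W)+t(C_m,1-W)\ge p^m+q^m+\big(t(P_{m-1},1-W)-q^{m-1}\big)$,
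where $P_{m-1}$ is the path with $m-1$ edges. They also showed that this can fail
when $p=0.501$. In this paper, we determine the exact range of the inequality by
using the spectral shift function: for $p>0$, it holds for all odd $m$ and all
graphons of density $p$ if and only if $p\ge9/16$. Below the threshold, we find the
largest coefficient of the path term for which the inequality remains true. It is
(1) $1-p$ if $0<p\le1/2$; and (2) $8p-7/2$ if $1/2\le p<9/16$. Equality holds only
for regular graphons. Some open problems are given at the end.
\end{minipage}
\end{center}

\section{Introduction}
The power sums of the eigenvalues of a graph count its closed walks. Many extremal
problems on cycles therefore ask how much the first few power sums tell us about
the higher ones. We study a problem of this kind for odd cycles, counted in a graph
and in its complement together.

A \emph{kernel} is a bounded symmetric measurable function
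$W:[0,1]^2\to\mathbb R$, and a \emph{graphon} is a kernel with values in $[0,1]$.
For a graph $F$, let
$$t(F,W)=\int_{[0,1]^{V(F)}}\prod_{ij\in E(F)}W(x_i,x_j)\,dx .$$
We write $C_m$ for the cycle with $m$ edges and $P_j$ for the path with $j$ edges.
We always put $U=1-W$, $p=t(K_2,W)$ and $q=1-p$, and call $p$ the \emph{density}
of $W$. The kernel is \emph{regular} if $\int_0^1W(x,y)\,dy=p$ for almost every $x$.

In 1959, Goodman \cite{G} proved that $t(C_3,W)+t(C_3,U)\ge1/4$. His argument also
gives $t(C_3,W)\ge 2p^2-p$ for graphons, and the exact minimum of $t(C_3,W)$ was
found by Razborov \cite{R}. Sidorenko \cite{S} showed that every cycle is
\emph{common}, that is, $t(C_m,W)+t(C_m,U)\ge2^{1-m}$. Confirming a conjecture of
Behague, Morrison and Noel \cite{BMN}, Kim and Lee \cite{KL} used Schur convexity to
obtain the sharper bound
\begin{equation}\label{eq:KL}
t(C_m,W)+t(C_m,U)\ge p^m+q^m
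\end{equation}
for all kernels. In the other direction, Bennett, Dudek, Lidick\'y and Pikhurko
\cite{BDLP} determined the minimum of $t(C_5,W)$ at the densities $p=1-1/k$.

In 2026, Im, Kim and Yang \cite{IKY} connected these two lines of work by adding
a term to \eqref{eq:KL}.

\begin{theorem}[{\cite[Theorem 1.2]{IKY}}]\label{Thm-IKY}
Let $m\ge3$ be odd and let $W$ be a graphon of density $p\ge2/3$. Then
\begin{equation}\label{eq:IKY}
t(C_m,W)+t(C_m,U)\ge p^m+q^m+\big(t(P_{m-1},U)-q^{m-1}\big),
\end{equation}
with equality if and only if $W$ is regular.
\end{theorem}

The new term is nonnegative by the Blakley--Roy inequality \cite{BR}. Its coefficient
matters: since $t(C_m,U)\le t(P_{m-1},U)$, inequality \eqref{eq:IKY} gives
$t(C_m,W)\ge p^m-pq^{m-1}$. In this way Im, Kim and Yang determined the minimum
density of every odd cycle at $p=1-1/k$ for all $k\ge3$. They also proved
\eqref{eq:IKY} for $m\in\{3,5,7\}$ and $p\ge1/2$, but found a counterexample with
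$m=9$ and $p=501/1000$. This leaves the following problem.

\begin{prob}\label{Prob}
For which densities $p$ does \eqref{eq:IKY} hold for all odd $m\ge3$ and all graphons?
\end{prob}

We know of no earlier result that narrows the gap. Our main theorem closes it.

\begin{theorem}\label{Thm-main}
Let $0<p\le1$. Inequality \eqref{eq:IKY} holds for all odd $m\ge3$ and all graphons
of density $p$ if and only if $p\ge9/16$.
\end{theorem}

We also determine how much of the path term survives below the threshold. Define
$$
\ka(p)=\begin{cases}
1-p, & 0\le p\le 1/2,\\
8p-7/2, & 1/2\le p\le 9/16,\\
1, & 9/16\le p\le1.
\end{cases}
$$
Since $\ka(p)<1$ for $0<p<9/16$, Theorem \ref{Thm-main} follows from the next two
theorems.

\begin{theorem}\label{Thm-ineq}
Let $m\ge3$ be odd and let $W$ be a kernel of density $p\in[0,1]$. Then
$$t(C_m,W)+t(C_m,U)\ge p^m+q^m+\ka(p)\big(t(P_{m-1},U)-q^{m-1}\big),$$
with equality if and only if $W$ is regular.
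\end{theorem}

\begin{theorem}\label{Thm-sharp}
Let $0<p<9/16$ and $\ka'>\ka(p)$. There is a graphon $W$ of density $p$ such that,
for all sufficiently large odd $m$,
$$t(C_m,W)+t(C_m,U)<p^m+q^m+\ka'\big(t(P_{m-1},U)-q^{m-1}\big).$$
\end{theorem}

As $\ka(p)\ge1/2$, Theorem \ref{Thm-ineq} improves \eqref{eq:KL} for odd cycles at
every density. Its proof does not use Theorem \ref{Thm-IKY}.

The number $9/16$ has a simple spectral meaning. Let $\la_1(G)$ be the largest
adjacency eigenvalue of a graph $G$, and let $\overline G$ be the complement of $G$.

\begin{theorem}\label{Thm-radius}
If a graph $G$ of order $N$ has more than $9N^2/32$ edges, then
$\la_1(G)>\la_1(\overline G)+1$. The constant $9/32$ is best possible.
\end{theorem}

\section{The cycle--path inequality for kernels}\label{Sec:2}
In this section we prove Theorem \ref{Thm-ineq}. The operators $U$ and $-W$ differ
by a projection of rank one, so their eigenvalues interlace. We record the gaps
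between them by the spectral shift function of Krein \cite{K}. Its first two moments
are fixed by $p$, and we minimize over all functions with these moments, as in the
classical Markov moment problem (see \cite{KN}). We show that a minimizer consists
of at most two intervals, and then that two intervals cannot occur.

Like \cite{KL} and \cite{IKY}, we use the complete homogeneous symmetric polynomials
$h_d$. They are defined by $\sum_{d\ge0}h_d(x_1,\dots,x_r)z^d=\prod_i(1-x_iz)^{-1}$,
with $h_d=0$ for $d<0$. For any list $X$ of variables, the generating function gives
\begin{align}
h_d(x,X)-h_d(y,X)&=(x-y)\,h_{d-1}(x,y,X),\label{eq:h1}\\
h_d(x,X)-h_d(X)&=x\,h_{d-1}(x,X).\label{eq:h2}
\end{align}
By \eqref{eq:h1}, the function $t\mapsto h_d(t,X)$ has derivative $h_{d-1}(t,t,X)$,
and its second divided difference at three points $x,y,z$ is $h_{d-2}(x,y,z,X)$.

\begin{lemma}[Hunter \cite{H}]\label{Lem-H}
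If $d\ge0$ is even, then $h_d(x)>0$ for every nonzero real vector $x$.
\end{lemma}

\begin{definition}
For $R\ge2$ and $q\in[0,1]$, let $\mathcal K(R,q)$ be the set of measurable functions
$\xi:[-R,R]\to[0,1]$ such that $\int\xi(t)\,dt=1$ and $\int t\,\xi(t)\,dt=q-\frac12$.
For a measurable $\xi:[-R,R]\to[0,1]$, put $s_j(\xi)=\int t^j\xi(t)\,dt$, and define
$M_j(\xi)$ by
\begin{equation}\label{eq:exp}
1+\sum_{j\ge0}M_j(\xi)z^{j+1}=\exp\Big(\sum_{j\ge0}s_j(\xi)z^{j+1}\Big).
\end{equation}
\end{definition}

The set $\mathcal K(R,q)$ is convex and weakly compact in $L^2[-R,R]$. Each
$M_j-s_j$ is a polynomial in $s_0,\dots,s_{j-1}$. Hence the $M_j$ are weakly
continuous, and they determine the $s_j$. Since $M_0=s_0$ and $M_1=s_1+s_0^2/2$, the
two constraints say exactly that $M_0=1$ and $M_1=q$.

The next two lemmas are standard facts on rank one perturbations.

\begin{lemma}\label{Lem-shift}
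Let $W$ be a kernel of density $p\in[0,1]$, and let $R=\|W\|_\infty+2$. There is
$\xi\in\mathcal K(R,q)$ such that, for all odd $m\ge3$ and all $j\ge0$,
$$t(C_m,W)+t(C_m,U)=m\,s_{m-1}(\xi),\qquad t(P_j,U)=M_j(\xi).$$
\end{lemma}
\begin{proof}
First let $U$ be constant, with values $U_{ab}$, on the cells of the uniform
$N\times N$ grid. Put $B=(U_{ab}/N)$ and $e=N^{-1/2}(1,\dots,1)^T$. Then
$$t(C_m,U)=\operatorname{tr}B^m,\qquad t(C_m,W)=-\operatorname{tr}(B-ee^T)^m,\qquad
t(P_j,U)=e^TB^je.$$
The eigenvalues $\mu_i$ of $B$ and $\theta_i$ of $B-ee^T$ lie in $[-R,R]$ and satisfy
$\mu_1\ge\theta_1\ge\mu_2\ge\dots\ge\mu_N\ge\theta_N$. Let $\xi$ be the indicator
function of $\bigcup_i[\theta_i,\mu_i]$. Then
$(j+1)s_j(\xi)=\sum_i(\mu_i^{j+1}-\theta_i^{j+1})$, which gives the first identity.
The second follows from
$$1+z\,e^T(I-zB)^{-1}e=\frac{\det(I-zB+z\,ee^T)}{\det(I-zB)}
=\prod_i\frac{1-z\theta_i}{1-z\mu_i}=\exp\Big(\sum_{j\ge0}s_j(\xi)z^{j+1}\Big).$$
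In particular $M_0=1$ and $M_1=q$, so $\xi\in\mathcal K(R,q)$.

For a general $W$, average over the cells of finer and finer dyadic grids. The
resulting kernels have density $p$, are bounded by $\|W\|_\infty$, and converge to
$W$ in $L^1$. Their cycle and path densities thus converge to those of $W$, and the
same holds for $U$. Any weak limit point of the corresponding functions $\xi$ has
the required properties.
\end{proof}

\begin{lemma}\label{Lem-int}
Let $\xi\in\mathcal K(R,q)$ be the indicator function of a union of disjoint
intervals $[\theta_i,\mu_i]$, $1\le i\le r$, of positive length. There are positive
numbers $w_i$ such that
\begin{equation}\label{eq:pf}
\prod_i\frac{\zeta-\theta_i}{\zeta-\mu_i}=1+\sum_i\frac{w_i}{\zeta-\mu_i},
\end{equation}
and $M_j(\xi)=\sum_iw_i\mu_i^j$ for all $j\ge 0$. In particular, $\sum_iw_i=1$ and
$\sum_iw_i\mu_i=q$.
\end{lemma}
\begin{proof}
The residue of the left side at $\mu_i$ is
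$w_i=(\mu_i-\theta_i)\prod_{j\ne i}\frac{\mu_i-\theta_j}{\mu_i-\mu_j}$. It is
positive because the intervals are disjoint. With $\zeta=1/z$, the left side of
\eqref{eq:pf} is the right side of \eqref{eq:exp}. Now compare coefficients.
\end{proof}

The following lemma will bound the number of intervals, whatever the length of the
cycle is.

\begin{lemma}\label{Lem-shape}
Let $n\ge2$ be even, let $b,w_1,\dots,w_r$ be positive and $\mu_1,\dots,\mu_r$ be
real, and put
$$Q(t)=bt^n-\sum_iw_ih_{n-1}(t,\mu_i).$$
There are no $t_1<t_2<t_3$ with $Q''(t_1)<0$, $Q''(t_2)>0$ and $Q''(t_3)<0$.
\end{lemma}
\begin{proof}
If $n=2$, then $Q''$ is constant. Let $n\ge4$, and suppose that such points exist.
We have
\begin{align*}
Q''(t)&=bn(n-1)t^{n-2}-2\sum_iw_ih_{n-3}(t,t,t,\mu_i),\\
Q'''(t)&=bn(n-1)(n-2)t^{n-3}-6\sum_iw_ih_{n-4}(t,t,t,t,\mu_i).
\end{align*}
By Lemma \ref{Lem-H}, $Q''$ is non-increasing on $(-\infty,0]$. Hence $t_2>0$. If
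$t_1\le0$, then $Q''(0)<0$, and we may replace $t_1$ by a small positive number. So
we may assume $t_1>0$.

Let $g(t,u)=h_{n-3}(t,t,t,u)$. Euler's identity and \eqref{eq:h2} give
$$(n-2)g-t\,\partial_tg=g+u\,\partial_ug=h_{n-3}(t,t,t,u,u).$$
Therefore, for $t>0$,
$$t^{n-1}\frac{d}{dt}\Big(\frac{Q''(t)}{t^{n-2}}\Big)=tQ'''(t)-(n-2)Q''(t)
=2\sum_iw_ih_{n-3}(t,t,t,\mu_i,\mu_i).$$
The right side is non-decreasing, since its derivative is
$6\sum_iw_ih_{n-4}(t,t,t,t,\mu_i,\mu_i)\ge0$. But by the mean value theorem, the left
side is positive at a point of $(t_1,t_2)$ and negative at a point of $(t_2,t_3)$, a
contradiction.
\end{proof}

We also need an elementary inequality, which is proved in the Appendix.

\begin{prop}\label{Prop}
Let $k\ge0$ be an integer, $1/2\le\ka\le1$, $\beta<1$ and $0<v<1$. Suppose that
$\Lambda\ge1$ and $\Lambda\ge\frac{2\ka+3}{4}\big(v+(1-v)\beta\big)$. Then
$$(2k+3)\,h_{2k}(-\Lambda,\beta,1)>
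\ka\big(v\,h_{2k}(\beta,1,1)+(1-v)\,h_{2k}(\beta,\beta,1)\big).$$
\end{prop}

\noindent{\bf Proof of Theorem \ref{Thm-ineq}.}
Put $n=m-1$, $\ka=\ka(p)$ and $R=\|W\|_\infty+2$. On $\mathcal K=\mathcal K(R,q)$,
define
$$\Phi(\xi)=m\,s_n(\xi)-\ka M_n(\xi).$$
The indicator function $\xi_0$ of $[-p,q]$ belongs to $\mathcal K$. By Lemma
\ref{Lem-int} we have $M_j(\xi_0)=q^j$, and so $\Phi(\xi_0)=p^m+q^m-\ka q^n$.

It suffices to prove that $\xi_0$ is the only minimizer of $\Phi$, up to null sets.
Indeed, the inequality then follows from Lemma \ref{Lem-shift}. If equality holds,
then $t(P_2,U)=M_2(\xi_0)=q^2$, so the degree function of $U$ has variance zero and
$W$ is regular. Conversely, if $W$ is regular, then $t(P_j,U)=q^j=M_j(\xi_0)$ for all
$j$. Since the $M_j$ determine the $s_j$, equality holds.

By weak compactness, $\Phi$ attains its minimum. Let $\xi$ be any minimizer, and put
$$Q(t)=(m-\ka)t^n-\ka\sum_{j=0}^{n-1}M_{n-1-j}(\xi)\,t^j.$$

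\begin{claim}\label{Claim-1}
There is an affine function $L$ such that $\xi$ is, almost everywhere, the indicator
function of $\{t\in[-R,R]:Q(t)<L(t)\}$.
\end{claim}
\begin{proof}
By \eqref{eq:exp}, $\partial M_n/\partial s_n=1$ and
$\partial M_n/\partial s_j=M_{n-1-j}$ for $j<n$. Thus for $\psi\in\mathcal K$, the
derivative of $\Phi$ at $\xi$ in the direction $\psi-\xi$ is $\int Q\,(\psi-\xi)$.
As $\mathcal K$ is convex, $\xi$ minimizes $\int Q\psi$ over $\psi\in\mathcal K$.

Let $V(a,b)$ be the minimum of $\int Q\psi$ over all $\psi:[-R,R]\to[0,1]$ with
$s_0(\psi)=a$ and $s_1(\psi)=b$. The function $V$ is convex. It is finite in a
neighbourhood of $(1,q-\frac12)$, as one sees by moving the two ends of $[-p,q]$.
Hence it has a subgradient $(b_0,b_1)$ at this point. With $L(t)=b_0+b_1t$, it
follows that $\xi$ minimizes $\int(Q-L)\psi$ over all $\psi:[-R,R]\to[0,1]$. Since
$Q-L$ is a nonzero polynomial, the claim follows.
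\end{proof}

Let $E$ be the closure of the set in Claim \ref{Claim-1}. It is a finite union of
disjoint intervals $[\theta_i,\mu_i]$ of positive length. By Lemma \ref{Lem-int},
\begin{equation}\label{eq:Q}
Q(t)=(m-\ka)t^n-\ka\sum_iw_ih_{n-1}(t,\mu_i).
\end{equation}

\begin{claim}\label{Claim-2}
$E$ consists of at most two intervals.
\end{claim}
\begin{proof}
Otherwise $Q-L$ has signs $-,+,-,+,-$ at five increasing points. Applying the mean
value theorem twice, we find three increasing points at which $Q''$ has signs
$-,+,-$. This contradicts Lemma \ref{Lem-shape}.
\end{proof}

If $E$ is one interval, then the two constraints give $E=[-p,q]$, as desired. So
suppose that
$$E=[-\la,\al]\cup[\theta,\mu],\qquad -\la<\al<\theta<\mu.$$
Let $w$ and $1-w$ be the weights of $\mu$ and $\al$ in Lemma \ref{Lem-int}. Then
$0<w<1$ and $q=w\mu+(1-w)\al$, so $\al<q<\mu$. Setting $\zeta=-\la$ in \eqref{eq:pf},
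we get
\begin{equation}\label{eq:sec}
\frac{w}{\la+\mu}+\frac{1-w}{\la+\al}=1.
\end{equation}
By Jensen's inequality the left side exceeds $1/(\la+q)$, and hence $\la>p$.
Clearing denominators in \eqref{eq:pf} gives
\begin{equation}\label{eq:char}
(\zeta+\la)(\zeta-\theta)=(\zeta-\mu)(\zeta-\al)+\zeta-(\mu+\al-q).
\end{equation}
At $\zeta=-\mu$ this becomes
\begin{equation}\label{eq:cmp}
(\mu-\la)(\mu+\theta)=(\mu+\al)(2\mu-1)-(\mu-q).
\end{equation}

Put $H=h_{n-2}(-\la,\al,\mu)$, which is positive, and
$$H_\la=h_{n-3}(-\la,-\la,\al,\mu),\quad H_\al=h_{n-3}(-\la,\al,\al,\mu),\quad
H_\mu=h_{n-3}(-\la,\al,\mu,\mu).$$
The polynomial $Q-L$ vanishes at $\al$ and is nonpositive at $-\la$ and $\mu$. Its
second divided difference at these points is therefore nonpositive. By \eqref{eq:Q},
this says that
\begin{equation}\label{eq:stat}
(m-\ka)H\le\ka\big(wH_\mu+(1-w)H_\al\big).
\end{equation}

\begin{claim}\label{Claim-3}
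Either $\mu<1/2$ or $\mu<\ka w$.
\end{claim}
\begin{proof}
Suppose that $\mu\ge1/2$ and $\mu\ge\ka w$. By \eqref{eq:h1}, \eqref{eq:h2} and Lemma
\ref{Lem-H}, we have $H_\la\le H_\al\le H_\mu$ and
$$\la H_\la=H-h_{n-2}(-\la,-\la,\al,\mu)<H,\qquad
(\mu-\al)H_\al=H-h_{n-2}(-\la,\al,\al)\le H.$$
Also, Euler's identity gives $\mu H_\mu+\al H_\al-\la H_\la=(n-2)H$.

If $H_\al\ge0$, then, as $\ka\le1\le2\mu$,
\begin{align*}
\ka\big(wH_\mu+(1-w)H_\al\big)&\le\ka H_\al+\mu(H_\mu-H_\al)\\
&=(n-2)H+\la H_\la+(\ka-\mu-\al)H_\al\\
&\le(n-2)H+\la H_\la+(\mu-\al)H_\al<nH.
\end{align*}

Now let $H_\al<0$. Then $\al<\la$, because for $\al\ge\la>0$ every term of
$H_\al=\sum_{i+j=n-3}h_i(-\la,\al)h_j(\al,\mu)$ is nonnegative. Hence
$$\mu H_\mu=(n-2)H+\la H_\la-\al H_\al\le(n-2)H+(\la-\al)H_\al\le(n-2)H,$$
and so $\ka\big(wH_\mu+(1-w)H_\al\big)\le\max\{0,\mu H_\mu\}<nH$.

Since $n\le m-\ka$, both cases contradict \eqref{eq:stat}.
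\end{proof}

The next claim is the source of the expression $8p-7/2$.

\begin{claim}\label{Claim-4}
$p>1/2$ and $\mu\le\la$.
\end{claim}
\begin{proof}
If $p\le1/2$, then $\mu>q=\ka\ge1/2$, contrary to Claim \ref{Claim-3}. Thus $p>1/2$.

Suppose that $\mu>\la$. Then $\mu>p>1/2$ and $\mu+\theta>\mu-\la>0$, so
\eqref{eq:cmp} gives $\mu-q<(\mu+\al)(2\mu-1)$. Multiply this by $1-w$ and use
$(1-w)(\mu+\al)=\mu+q-2w\mu$. After rearranging, we obtain
$$w\big((2\mu-1)^2+\mu-p\big)<2\mu(\mu-p).$$
Since $(2\mu-1)^2=4\big((\mu-p)+(p-\frac12)\big)^2\ge16(\mu-p)(p-\frac12)$, we get
$$\frac{\mu}{w}>\frac12+\frac{(2\mu-1)^2}{2(\mu-p)}\ge8p-\frac72\ge\ka.$$
This again contradicts Claim \ref{Claim-3}.
\end{proof}

Put $v=w/(\la+\mu)$. By \eqref{eq:sec}, $1-v=(1-w)/(\la+\al)$. Thus $0<v<1$ and
$v\mu+(1-v)\al=1-\la$. By \eqref{eq:h1},
$$(\la+\mu)H_\mu=h_{n-2}(\al,\mu,\mu)-H,\qquad(\la+\al)H_\al=h_{n-2}(\al,\al,\mu)-H.$$
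Hence \eqref{eq:stat} can be written as
\begin{equation}\label{eq:stat2}
m\,h_{n-2}(-\la,\al,\mu)\le
\ka\big(v\,h_{n-2}(\al,\mu,\mu)+(1-v)\,h_{n-2}(\al,\al,\mu)\big).
\end{equation}
Let $\eta=2\ka-1$. As $p>1/2$, we have $\ka\le8p-7/2$, and so $\la>p\ge(8+\eta)/16$.
It follows that
$$\frac{2\ka+3}{4}\big(v\mu+(1-v)\al\big)=\Big(1+\frac\eta4\Big)(1-\la)
<\Big(1+\frac\eta4\Big)\frac{8-\eta}{16}\le\frac{8+\eta}{16}<\la.$$
Also $\la\ge\mu>0$. Therefore Proposition \ref{Prop} applies with $2k=m-3$,
$\beta=\al/\mu$ and $\Lambda=\la/\mu$, and it contradicts \eqref{eq:stat2}. We
conclude that $E=[-p,q]$, which proves the theorem. \hfill$\Box$

\section{Proofs of Theorems \ref{Thm-sharp} and \ref{Thm-radius}}
Suppose that $U$ has finite rank and a simple largest eigenvalue $\mu$, with a unit
eigenfunction $\varphi$. Put $w=(\int\varphi)^2$. Suppose further that $\mu$ exceeds
$p$, $q$, the absolute values of all other eigenvalues of $U$, and the absolute
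values of all eigenvalues of $W$. Then, as $m\to\infty$,
\begin{multline*}
t(C_m,W)+t(C_m,U)-p^m-q^m-\ka'\big(t(P_{m-1},U)-q^{m-1}\big)\\
=(\mu-\ka'w)\mu^{m-1}+o(\mu^m).
\end{multline*}
So for Theorem \ref{Thm-sharp} it is enough to find such a graphon with $\mu/w<\ka'$.

\medskip
\noindent{\bf Proof of Theorem \ref{Thm-sharp}.}
First let $0<p<1/2$. For small $\delta>0$, put $W(x,y)=p+\delta(f(x)+f(y))$, where
$f=1$ on $[0,\frac12]$ and $f=-1$ elsewhere. This graphon is not regular, so $\mu>q$.
As $\delta\to0$, we have $\mu\to q$ and $w\to1$, the largest eigenvalue of $W$ tends
to $p<q$, and all other eigenvalues of $U$ and $W$ tend to $0$. Since
$\mu/w\to q=\ka(p)$, any small $\delta$ works.

Now let $p=\frac12+\eps$ with $0\le\eps<\frac1{16}$. For small $\delta>0$, set
$$\mu=\tfrac12+2\eps+\delta,\qquad\al=\tfrac14-2\eps,\qquad a=\mu+\al-q,\qquad
d=\frac{\mu\al}{a}.$$
Then $0<\al<q<\mu$ and $q-d=(\mu-q)(q-\al)/a>0$, so $0<d<\frac12$. Put
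$$\omega=\sqrt{q-d},\qquad F_+=\sqrt{1-d},\qquad F_-=-\frac{d}{\sqrt{1-d}}.$$

\begin{claim}
For small $\delta$, there is a step function $F:[0,1]\to[F_-,F_+]$ with mean $\omega$
and variance $a$.
\end{claim}
\begin{proof}
We have $F_-<\omega<F_+$. A function with the two values $F_-,F_+$ and mean $\omega$
has variance $(F_+-\omega)(\omega-F_-)$, and contracting it towards $\omega$ gives
every smaller variance. So we only need to show that
$$(F_+-\omega)(\omega-F_-)-a=\frac{(1-2d)\,\omega}{\sqrt{1-d}}+d-\omega^2-a$$
has a positive limit as $\delta\to0$. In the limit, $a=\frac14+\eps$,
$d=\frac12-4\eps$ and $\omega^2=3\eps$. Let $z=\sqrt{3\eps/(\frac12+4\eps)}$. Then
$0\le z<\frac12$ and $\eps=z^2/(6-8z^2)$, and the limit equals
$$\frac14-8\eps(1-z)=\frac{(1-2z)(3+6z-8z^2)}{4(3-4z^2)},$$
which is positive.
\end{proof}

Define $U(x,y)=d+F(x)F(y)$ and $W=1-U$. Since $F_+F_-=-d$ and $F_-^2\le F_+^2=1-d$,
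both are graphons, and $U$ has density $d+\omega^2=q$. Their ranges lie in the span
of the orthonormal functions $1$ and $(F-\omega)/\sqrt a$. In this basis, $U$ and
$-W$ have the matrices
$$\begin{pmatrix}q&\omega\sqrt a\\ \omega\sqrt a&a\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}q-1&\omega\sqrt a\\ \omega\sqrt a&a\end{pmatrix}.$$
The first has trace $\mu+\al$ and determinant $da=\mu\al$. Thus its eigenvalues are
$\mu$ and $\al$, and $w=(q-\al)/(\mu-\al)$. The characteristic polynomial of the
second is the right side of \eqref{eq:char}, which is negative at $\al$ and positive
at $\mu$. Its roots $-\la$ and $\theta$ therefore satisfy $-\la<\al<\theta<\mu$, and
$\la\ge p$ by the Rayleigh principle. By \eqref{eq:cmp},
$$(\mu-\la)(\mu+\theta)=\big(\tfrac34+\delta\big)(4\eps+2\delta)-(3\eps+\delta)>0.$$
Hence $\la<\mu$, and all of $p,q,\al,\theta,\la$ lie in $(0,\mu)$. Finally, as
$\delta\to0$,
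$$\frac\mu w\to\Big(\frac12+2\eps\Big)\frac{\frac14+4\eps}{\frac14+\eps}
=\frac12+8\eps=\ka(p).$$
So $\mu/w<\ka'$ for small $\delta$, as required. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{Thm-radius}.}
Let $A$ be the adjacency matrix of $G$, let $J$ be the all-ones matrix, and let
$\mathbf 1$ be the all-ones vector. The largest eigenvalue of $J-A$ is
$\mu=\la_1(\overline G)+1$. Take a nonnegative eigenvector $f$ for $\mu$ with largest
entry $1$, and put $x=\mathbf 1^Tf$. Then $f^Tf\le x$, and the eigenvalue equation at
a largest entry gives $\mu\le x$.

Suppose that $\la_1(G)\le\mu$. Then $D=\mu I-A$ is positive semidefinite. From
$Df=2\mu f-x\mathbf 1$ we obtain
$$\mathbf 1^TD\mathbf 1=\mu N-2e(G),\qquad\mathbf 1^TDf=x(2\mu-N),\qquad
f^TDf\le2\mu x-x^2\le x^2,$$
where $e(G)$ is the number of edges. The Cauchy--Schwarz inequality now gives
$(2\mu-N)^2\le\mu N-2e(G)$. Thus
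$$2e(G)\le\mu N-(2\mu-N)^2=\frac{9N^2}{16}-4\Big(\mu-\frac{5N}8\Big)^2\le\frac{9N^2}{16},$$
contrary to the hypothesis.

For sharpness, let $N=8r$, and join $5r$ independent vertices completely to a
$2r$-regular graph on $3r$ vertices. The resulting graph has $18r^2=9N^2/32$ edges,
and $\la_1(G)=5r=\la_1(\overline G)+1$. \hfill$\Box$

\section{Concluding remarks}
We have determined the densities at which \eqref{eq:IKY} holds for all odd cycles,
and the best coefficient of the path term at all smaller positive densities. Several
related questions are not answered here.

\begin{itemize}
\item For fixed odd $m$, let $p_m$ be the infimum of the numbers $p_0\ge0$ such that
\eqref{eq:IKY} holds for all graphons of density at least $p_0$. Theorems
\ref{Thm-ineq} and \ref{Thm-sharp} show that $p_m\le9/16$ and $p_m\to9/16$.
\begin{prob}
Determine the order of magnitude of $9/16-p_m$.
\end{prob}
Claims \ref{Claim-1} and \ref{Claim-2} hold with $\ka=1$ at every density. So for
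kernels, the corresponding question concerns only matrices of order two.

\item For $p\ge9/16$, we do not claim that the coefficient $1$ is best possible for
graphons. When $m=3$, the inequality becomes an identity with coefficient $3$.
\begin{prob}
For $9/16\le p<1$, find the largest coefficient of the path term that is valid for
all odd cycles and all graphons of density $p$.
\end{prob}

\item Theorem \ref{Thm-ineq} gives another proof of $t(C_m,W)\ge p^m-pq^{m-1}$ for
graphons with $p\ge9/16$. This bound is not new: it is proved for $p\ge2/3$ in
\cite{IKY}, where a companion paper is announced for $1/2<p<2/3$. Our method does
not determine the exact minimum of $t(C_m,W)$ between the densities $1-1/k$. A
candidate construction for $m=5$ is given in \cite{BDLP}.
\end{itemize}

\section{Appendix}
\noindent{\bf Proof of Proposition \ref{Prop}.}
For $k=0$ the inequality reads $3>\ka$. Let $k\ge1$, and put $K=k+\frac32$ and
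$$S=h_k(1,\beta^2),\qquad S_1=h_{k-1}(1,1,\beta^2),\qquad S_2=h_{k-1}(1,\beta^2,\beta^2).$$
These numbers are positive, and Euler's identity gives $kS=S_1+\beta^2S_2$. For every
real $y$,
\begin{equation}\label{eq:even}
h_{2k}(y,\beta,1)=S+(y+1)(y+\beta)\,h_{k-1}(y^2,\beta^2,1).
\end{equation}
To see this, write the generating function of $h_d(y,\beta,1)$ as
$$\frac{(1+yz)(1+\beta z)(1+z)}{(1-y^2z^2)(1-\beta^2z^2)(1-z^2)},$$
and note that the even part of the numerator is $(1-y^2z^2)+(y+1)(y+\beta)z^2$.

Put $c=v\beta-(1-v)$, so that $v(1+\beta)=1+c$ and $(1-v)(1+\beta)=\beta-c$. Using
\eqref{eq:even} with $y=1$, $y=\beta$ and $y=-\Lambda$, and recalling that
$\Lambda\ge1>\beta$, we get
\begin{align*}
v\,h_{2k}(\beta,1,1)+(1-v)\,h_{2k}(\beta,\beta,1)&=(2k+1)S+2c(S_1-\beta S_2),\\
h_{2k}(-\Lambda,\beta,1)&\ge S+(\Lambda-1)(\Lambda-\beta)S_1.
\end{align*}
Let $2\Delta$ be the left side minus the right side of the inequality to be proved.
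Since $2k+3-\ka(2k+1)\ge2+2(1-\ka)k$ and $kS\ge S_1$, we have
\begin{equation}\label{eq:Delta}
\Delta\ge S+(1-\ka)S_1+K(\Lambda-1)(\Lambda-\beta)S_1-\ka c\,(S_1-\beta S_2).
\end{equation}
Here $S_1-\beta S_2\ge0$. This is clear for $\beta\le0$, and for $0<\beta<1$ it
follows from $S_1\ge S_2$. Thus $\Delta>0$ if $c\le0$. Assume from now on that $c>0$,
so that $0<c<\beta<1$. Put $\chi=\ka c-(1-\ka)$. Then \eqref{eq:Delta} becomes
\begin{equation}\label{eq:Delta2}
\Delta\ge S+K(\Lambda-1)(\Lambda-\beta)S_1-\chi S_1+\ka c\beta S_2,
\end{equation}
and we may also assume $\chi>0$.

We next show that
\begin{equation}\label{eq:Lam}
\Lambda-1\ge\chi/4.
\end{equation}
Write $\beta=c+(1-c)u$ with $0<u<1$. The inequality $u(1-u)(5+3c)\le1+c+(1-c)u$ is
linear in $c$. It holds for $c=0$, where it reads $5u^2-4u+1\ge0$, and for $c=1$,
where it reads $4u(1-u)\le1$. So it holds for our $c$, and hence
$$1-\big(v+(1-v)\beta\big)=\frac{(\beta-c)(1-\beta)}{1+\beta}\le\frac{(1-c)^2}{5+3c}.$$
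Let $\eta=2\ka-1$. The condition $\chi>0$ says that $1-c<\eta(1+c)$, which is
equivalent to $\frac{1-c}{5+3c}<\frac{\eta}{4+\eta}$. By the hypothesis on $\Lambda$,
$$\Lambda\ge\frac{4+\eta}{4}\Big(1-\frac{\eta(1-c)}{4+\eta}\Big)=1+\frac{\eta c}{4}.$$
As $\eta c-\chi=(1-\ka)(1-c)\ge0$, this proves \eqref{eq:Lam}.

Put $x=1-\beta$ and $Y=(k-1)x$. The numbers $h_i(1,\beta^2,\beta^2)$ increase with
$i$, so \eqref{eq:h1} gives
$$S_1-S_2=(1-\beta^2)\,h_{k-2}(1,1,\beta^2,\beta^2)
=(1-\beta^2)\sum_{i=0}^{k-2}h_i(1,\beta^2,\beta^2)\le2YS_2.$$
Insert this, \eqref{eq:Lam}, $S\ge S_1/K$ and $\ka c\ge\chi$ into \eqref{eq:Delta2}.
By the inequality of arithmetic and geometric means,
$$\frac{\Delta}{\chi S_1}\ge\frac1{K\chi}+\frac{K\chi}{16}+\frac{Kx}4-1+\frac{1-x}{1+2Y}
\ge\frac{Kx}4-\frac12+\frac{1-x}{1+2Y}.$$
Since $Kx=Y+\frac52x$, it remains to check that
$$1-x>\Big(\frac12-\frac Y4-\frac{5x}8\Big)(1+2Y).$$
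This holds for all $Y\ge0$ and $0\le x\le1$. Indeed, for fixed $Y$ both sides are
linear in $x$. At $x=0$ the right side is at most $25/32$, and at $x=1$ it is
negative. Therefore $\Delta>0$. \hfill$\Box$

\end{document}
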